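\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HH}{\mathfrak H^{\mathfrak c}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\PP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\bi}{\mathbf i}
\newcommand{\bg}{\mathbf g}
\newcommand{\bt}{\mathbf t}
\newcommand{\ba}{\mathbf a}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\beeta}{\boldsymbol\eta}
\newcommand{\brho}{\boldsymbol\rho}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\wt}{wt}
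\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GG}{gg}

\begin{document}

\title[Inductive systems of spin representations]{Inductive systems of modular spin representations of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the indecomposable inductive systems of spin representations of symmetric groups in every odd characteristic. This determines the primitive ideals of the infinite spin symmetric group algebra and of the infinite Hecke-Clifford algebra.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\F$ is an algebraically closed field of characteristic $p=2\ell+1\geq3$. An \emph{inductive system} for the symmetric groups is a sequence of nonempty sets $\Psi_n$ of irreducible $\F S_n$-modules such that $\Psi_n$ is the set of composition factors of the restrictions of the members of $\Psi_{n+1}$. Zalesskii \cite{Z} showed that these systems correspond to the semiprimitive ideals of the group algebra of $S_\infty=\bigcup S_n$. In characteristic zero the ideals were determined by Formanek and Lawrence \cite{FL}. In characteristic $p$, Kleshchev \cite{K1} classified the semisimple inductive systems. They consist of the completely splittable modules, whose dimensions had been found by Mathieu \cite{M}, and Baranov and Kleshchev \cite{BaK} proved that they give all the maximal ideals. Coulembier \cite{C1,C2,C3} has recently studied further systems and ideals by means of tensor categories.

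For spin representations one replaces $\F S_n$ by the twisted group algebra $\F S_n^-$, or equivalently by the Hecke-Clifford algebra $\Y_n=\mathcal C_n\rtimes\F S_n$. Wan \cite{W} classified the completely splittable $\Y_n$-modules and found that there are none for $n>(p+1)(p+3)/8$. In particular they do not form an inductive system. This leaves the question of which families of spin modules are closed under restriction and persist for all $n$. We answer it in this paper.

The irreducible $\Y_n$-supermodules $D(\la)$, $n\geq0$, are labelled by the set $\RP$ of restricted $p$-strict partitions, so a spin inductive system is a subset of $\RP$. It is \emph{indecomposable} if it is not the union of two smaller systems. Let $\mathcal A$ be the set of integer sequences
\[
(k_0,k_1,k_2,\ldots),\qquad 1\leq k_0\leq\ell,\qquad 1\leq k_r\leq p\quad(r\geq1),
\]
in which all but finitely many terms equal $1$.

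\begin{thm}\label{main}
\begin{enumerate}
\item Spin inductive systems satisfy the descending chain condition. Each of them is, in a unique way, a finite irredundant union of indecomposable ones.
\item The indecomposable spin inductive systems other than $\RP$ are in bijection with the pairs $(X,\mu)$, where $X$ is a nonempty finite multiset of elements of $\mathcal A$ and $\mu\in\RP$. On the system attached to $(X,\mu)$ we have, for all $r$,
\[
\max_\la(\la_1+\cdots+\la_r)=rKp+\mu_1+\cdots+\mu_r,\qquad K=\sum_{k\in X}k_1k_2k_3\cdots.
\]
\item The same pairs parametrize the nonzero primitive ideals of $\F S_\infty^-$, and those of $\Y_\infty$. In both algebras the semiprimitive ideals satisfy the ascending chain condition.
\end{enumerate}
\end{thm}

The set $\mathcal A$ also indexes the simple objects of the higher Verlinde category $\mathrm{Ver}_{p^\infty}$ of \cite{BEO}, up to tensoring with the odd line, although no tensor categories enter the proof. We do not determine the inclusions between the primitive ideals.

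The proof has three steps. First, the supergroup $Q(n)$ is used to split off the partition $\mu$, which reduces the problem to what we call flat systems. Second, duality for $Q(n)$ shows that, within a flat system, crystal operators of level zero can be applied in both directions. We use them to move any module to an extremal one. Evaluating Schur $P$-functions along cosets of the $p$th roots of unity, we identify the extremal modules with $\ell$-tuples of irreducible polynomial representations of general linear groups, compatibly with restriction. This step relies on a theorem from Kleshchev's preprint \cite{K3}, stated below as Theorem~\ref{imag}. Third, the same argument in type $A$ gives a recursion which solves the remaining problem for general linear groups.

The use of extremal elements goes back to Kashiwara \cite{Kas} and Beck and Nakajima \cite{BN}, and their relation to cuspidal modules is suggested by Tingley and Webster \cite{TW}. Evaluation at roots of unity is modelled on the fusion rules behind \cite{M}. The problem for general linear groups is a form of the classification of prime thick tensor ideals of tilting modules. We have found it solved in the literature only in small rank (see \cite{An} and \cite[Example 2.3]{N}), so we include a proof. A recursive answer is predicted in \cite{AHR}.

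Section~\ref{prelim} collects the facts about characters that we need. Section~\ref{order} studies the restriction order and makes the reduction to flat systems. These are constructed in Section~\ref{construct} and classified in Section~\ref{classify}. Section~\ref{linear} treats general linear groups, and Section~\ref{ideals} completes the proof of Theorem~\ref{main}.

\section{Characters of affine Hecke-Clifford modules}\label{prelim}

\subsection{Words and degrees}
Put $\I=\{0,\ldots,\ell\}$ and $\J=\I\setminus\{\ell\}$. Let $\mathfrak g$ be the Kac-Moody algebra of type $A^{(2)}_{2\ell}$, with positive part $\mathfrak n$, simple roots $\alpha_i$, simple coroots $h_i$ and null root $\delta=2\alpha_0+\cdots+2\alpha_{\ell-1}+\alpha_\ell$. A word $\bi=i_1\cdots i_n$ in $\I$ has \emph{content} $\cont\bi=\sum\alpha_{i_k}$. Its \emph{degree} is its content modulo $\delta$. We identify the group of degrees with $\Z^\ell$ by
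\[
\deg\alpha_0=\epsilon_1,\qquad\deg\alpha_j=\epsilon_{j+1}-\epsilon_j\quad(0<j<\ell),\qquad\deg\alpha_\ell=-2\epsilon_\ell.
\]
The Weyl group acts on degrees by isometries. We write $\xi\geq0$ if $\xi$ is a nonnegative combination of the $\deg\alpha_j$, $j\in\J$. Each real root has degree $>0$ or $<0$.

The nodes in each row of a partition carry the residues $0,1,\ldots,\ell,\ldots,1,0$, repeated periodically. So a partition has a content and a degree. The $b$th coordinate of its degree is the number of parts congruent to $b$ minus the number congruent to $-b$ modulo $p$.

\subsection{Characters}
Let $\HH_n$ be the affine Hecke-Clifford algebra, of which $\Y_n$ is a quotient. Its modules are assumed finite dimensional, $\Z_2$-graded and integral, as in \cite[\S2]{W}. The \emph{character} $\ch M$ is the function whose value on a word $\bi$ is the multiplicity in $M$ of the irreducible module $L(\bi)$ of the polynomial-Clifford subalgebra. The \emph{weights} of $M$ are the words in the support of $\ch M$.

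A partition $\la$ lies in $\RP$ if $\la_r-\la_{r+1}$ belongs to $\{0,\ldots,p-1\}$ whenever $p\mid\la_r$, and to $\{1,\ldots,p\}$ otherwise. Let $\Gamma$ be the space with basis the Schur functions $P_\sigma$, for $\sigma$ strict. Let $f_iP_\sigma$ be the sum of the $P_\tau$ such that $\tau/\sigma$ is one node of residue $i$, and put $f_{\bi}=f_{i_n}\cdots f_{i_1}$. We use the following facts from \cite{BK1} and \cite[Part II]{K2}.

\begin{itemize}
\item[(H1)] The characters of irreducible modules are linearly independent, and the weights of an irreducible module all have the same content. The irreducible modules of $\HH_a\otimes\HH_b$ are the products $A\circledast B$. The character of $A\circledast B$ is the concatenation product of $\ch A$ and $\ch B$, and that of the induced module is their shuffle product.
\item[(H2)] The span of the $\ch D(\la)$ is the basic module $V(\Lambda_0)$ of $\mathfrak g$, with $(e_iF)(\bi)=F(\bi\,i)$. If $k=\varepsilon_i(\la)$, then $e_i^k\ch D(\la)=k!\,\ch D(\tilde e_i^k\la)$ and $e_i^{k+1}\ch D(\la)=0$.
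\item[(H3)] In each content, this span consists of the functions $\bi\mapsto\phi(f_{\bi}1)$ with $\phi\in\Gamma^*$.
\item[(H4)] Each degree $\xi$ is the degree of a unique $p$-bar core $\kappa$. It is the only strict partition, and the only member of $\RP$, of its content. Every $D(\la)$ of degree $\xi$ has content $\cont\kappa+d\delta$ with $d\geq0$, and has a weight with a prefix of content $\cont\kappa$.
\end{itemize}
Here (H3) says that the reductions of the ordinary irreducible characters span. Their weights are given by standard shifted tableaux (cf.\ \cite[\S6]{W}). The last assertion of (H4) holds because the sum of the weight spaces $\Lambda_0-\cont\kappa-d\delta$ is irreducible over the homogeneous Heisenberg subalgebra \cite[\S12.13]{Kac}.

The crystal operators are computed as follows. Choose $a>l(\la)$ and read the rows $\la_a,\ldots,\la_1$ in this order. With congruences modulo $p$, a row of length $b$ contributes the signs
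\[
\begin{array}{llll}
i\neq0:&+\ \text{ if }b\equiv i,\,-i-1;&-\ \text{ if }b\equiv i+1,\,-i;&\\
i=0:&++\ \text{ if }b\equiv-1;&-+\ \text{ if }b\equiv0;&--\ \text{ if }b\equiv1.
\end{array}
\]
Omit any minus sign of row $a$, and cancel adjacent pairs $+-$ repeatedly. Then $\varepsilon_i(\la)$ counts the remaining minus signs. The operator $\tilde e_i$ shortens the row of the last of them, and $\tilde f_i$ lengthens the row of the first remaining plus sign. This is the usual rule with good nodes, since the signs which do not belong to addable or removable nodes come in adjacent pairs $+-$.

\subsection{Imaginary modules}
Call a word \emph{positive} if each of its suffixes has degree $\geq0$. An irreducible module is \emph{positive} if all its weights are, and \emph{imaginary} if it is positive of degree $0$. For $j\in\J$ and $r\geq1$ define the Gelfand-Graev word
\[
\bg_j^r=\ell^{\,r}(\ell-1)^{2r}\cdots(j+1)^{2r}\,j^r\cdots1^r\,0^{2r}\,1^r\cdots j^r.
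\]
Let $\PP$ be the set of all partitions. Write $E_a(\nu)$ for the irreducible $GL_a(\F)$-module of highest weight $\nu$, and $E(\nu)$ when $a$ is large.

\begin{thm}[Kleshchev]\label{imag}
The imaginary modules can be labelled bijectively as $M(\bnu)$, with $\bnu=(\nu^j)\in\PP^{\J}$, in such a way that $M(\bnu)$ has content $|\bnu|\delta$ and
\[
\ch M(\bnu)\,(\bg_{j_1}^{r_1}\cdots\bg_{j_k}^{r_k})=\prod_{s}c(j_s,r_s)\prod_{j\in\J}\dim E(\nu^j)_{\rho^j}.
\]
Here $\rho^j$ is the weight $(r_s: j_s=j)$, and the $c(j,r)$ are positive constants.
\end{thm}

This is the character form of \cite[Theorems A--E]{K3}, transported along the equivalence of \cite{KKT}. The constants come from divided powers. By the classification of irreducible modules through cuspidal ones in \cite{KL}, our imaginary modules are the irreducible imaginary cuspidal modules of those papers.

\subsection{Two general lemmas}
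For a content $\gamma$, let $L_\gamma$ be the sum of the weight spaces of $L$ whose words have a prefix of content $\gamma$. It is a module over a subalgebra $\HH_a\otimes\HH_b$.

\begin{lem}\label{vertex}
\begin{enumerate}
\item Let $\chi$ be an injective additive map from the root lattice to $\mathbb R$. Let $L$ be irreducible, and let $\gamma$ maximize $\chi$ among the contents of prefixes of weights of $L$. Then $L_\gamma$ is irreducible and determines $L$.
\item A linear combination of irreducible characters which is supported on positive words involves only positive modules.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take an irreducible submodule $A\circledast B$ of $L_\gamma$. Then $\chi$ is positive on nonempty suffixes of weights of $A$, and negative on nonempty prefixes of weights of $B$. By the shuffle formula, the induced module $N$ satisfies $N_\gamma=A\circledast B$. As $N_\gamma$ generates $N$, the module $N$ has a unique irreducible quotient. By Frobenius reciprocity this quotient is $L$.

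(2) We may fix the content. Suppose a module which is not positive occurs. Then, for some $j\in\J$, one of its weights has a prefix whose degree has a larger coefficient of $\deg\alpha_j$ than the whole word. Let $\chi$ be a small generic perturbation of this coefficient, and let $\gamma$ maximize $\chi$ over the prefixes of all the modules that occur. No word with a prefix of content $\gamma$ is positive. But the nonzero $L_\gamma$ are distinct irreducible modules by (1), so their characters cannot cancel.
\end{proof}

\begin{lem}\label{kill}
Let $s_{i_1}s_{i_2}\cdots$ be an infinite reduced word and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Let $v_0,v_1,\ldots$ be vectors in an $\mathfrak n$-module. Suppose that $e_{i_k}v_{k-1}=0$ and $v_{k-1}\in\C\,e_{i_k}^{n_k}v_k$ for all $k\geq1$ and some $n_k\geq0$. Then $\mathfrak g_{\beta_r}v_0=0$ for all $r$.
\end{lem}

\begin{proof}
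We use induction on $r$, for all such sequences at once. The case $r=1$ is given. For $r>1$ put $i=i_1$, $n=n_1$ and $w=s_{i_2}\cdots s_{i_r}$. We may assume $v_0\neq0$, so that $e_i^{n+1}v_1=0$. By induction, $\mathfrak g_\gamma v_1=0$ for all positive roots $\gamma$ with $w^{-1}\gamma<0$.

Let $\gamma_0,\ldots,\gamma_0+m\alpha_i$ be the $\alpha_i$-string through $s_i\beta_r=\gamma_0+q\alpha_i$. Choose $0\neq y_0\in\mathfrak g_{\gamma_0}$ and put $y_u=(\operatorname{ad}e_i)^uy_0/u!$. Then $y_{m-q}$ spans $\mathfrak g_{\beta_r}$. Since $w^{-1}s_i\beta_r<0$ and $w^{-1}\alpha_i>0$, we have $y_tv_1=0$ for $0\leq t\leq q$. Apply the divided power $e_i^{(n+m-q-t)}$, reading negative divided powers as zero. We obtain
\[
\sum_{u=m-q}^{m}\binom ut\,y_u\,e_i^{(n+m-q-u)}v_1=0\qquad(0\leq t\leq q).
\]
The matrix of binomial coefficients is invertible. Hence $y_{m-q}e_i^{(n)}v_1=0$.
\end{proof}

\section{The restriction order}\label{order}

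For $\la,\mu\in\RP$ write $\mu\preceq\la$ if $D(\mu)$ is a composition factor of a restriction of $D(\la)$. An inductive system is then a nonempty lower set without maximal elements. A set is \emph{directed} if any two of its elements have an upper bound in it.

We also order $\PP$, by writing $\nu\preceq\eta$ if $E_a(\nu)$ is a composition factor of $E_{a+b}(\eta)|_{GL_a}$ for some $a,b$.

\subsection{Removing rows}
Let $L_a(\la)$ be the irreducible $Q(a)$-supermodule of highest weight $\la$. For $\la\in\RP$ of size $n$, the $(1^n)$-weight space of $L_n(\la)$ is $D(\la)$, by \cite{BK2} and \cite[Theorem B]{KS}. The characters of polynomial irreducible supermodules are compatible with setting variables equal to zero \cite{BK2}. So if the condition in the next lemma holds for one pair $a,b$, it holds for all $a\geq l(\mu)$ and $b\geq|\la|-|\mu|$.

\begin{lem}\label{queer}
For $\la,\mu\in\RP$, we have $\mu\preceq\la$ if and only if $L_a(\mu)$ is a composition factor of $L_{a+b}(\la)|_{Q(a)}$ for some $a,b$.
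\end{lem}

\begin{proof}
Take $a=|\mu|$ and $b=|\la|-|\mu|$. Let $P$ be the polynomial projective cover of $L_a(\mu)$, and consider the $Q(b)$-module $H=\operatorname{Hom}_{Q(a)}(P,L_{a+b}(\la))$. The second condition says that $H\neq0$. The first says that $H$ has the weight $(1^b)$.

Let $V_b$ be the natural module of $Q(b)$. The module $V_b^{\otimes b}$ is contravariantly self-dual and represents the $(1^b)$-weight space. So its irreducible submodules are exactly the irreducible modules having that weight. In the same way $L_{a+b}(\la)$ embeds in $V_{a+b}^{\otimes(a+b)}$. Hence $H$ embeds in a sum of copies of $V_b^{\otimes b}$, and has the weight $(1^b)$ if it is nonzero.
\end{proof}

\begin{lem}\label{rows}
The following hold in $\RP$ and in $\PP$.
\begin{enumerate}
\item If $\mu\preceq\la$, then $\mu_1+\cdots+\mu_r\leq\la_1+\cdots+\la_r$ for all $r$.
\item If $\mu$ is obtained from $\la$ by deleting rows, then $\mu\preceq\la$.
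\item If $(c,\mu)$ and $(c,\la)$ belong to the poset, then $(c,\mu)\preceq(c,\la)$ if and only if $\mu\preceq\la$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat $Q(n)$; the argument for $GL_n$ is the same. Part (1) holds because $\la$ is the highest weight. For (2), let $\nu$ list the deleted rows. Then $(\mu,\nu)$ is a weight of maximal length of $L_{a+b}(\la)$. So $\mu$ is a maximal weight of the $Q(a)$-module formed by the weight spaces ending in $\nu$.

For (3), the weight spaces of $L_{1+n}(c,\la)$ with first coordinate $c$ form the top graded piece of an irreducible module. They therefore form the irreducible $Q(1)\times Q(n)$-module $L_1(c)\circledast L_n(\la)$. Apply this to $L_{1+a+b}(c,\la)$ and to each of its composition factors over $Q(1+a)$.
\end{proof}

\begin{lem}\label{stair}
Let $\kappa_K=(Kp+1,\ldots,p+1,1)$. If $\la\in\RP$ and $\la_1>Kp$, then $\kappa_K\preceq\la$. Moreover, $\mu\preceq\kappa_K$ whenever $|\mu|\leq K$.
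\end{lem}

\begin{proof}
The case $K=0$ is clear. Since $\tilde e_i\la\preceq\la$, we may assume that $\la_1=Kp+1$. Then $\la_2>(K-1)p$, and the first claim follows by induction and Lemma~\ref{rows}(3).

The partition $\kappa_K$ is a core, so $D(\kappa_K)$ is the only composition factor of the reduction of the ordinary module labelled by $\kappa_K$. Every strict partition of size at most $K$ is contained in $\kappa_K$. The second claim now follows from the ordinary branching rule.
\end{proof}

\begin{prop}\label{wqo}
Theorem~\ref{main}(1) holds. The indecomposable systems are the infinite directed lower sets, and every system other than $\RP$ has bounded parts.
\end{prop}

\begin{proof}
The last assertion follows from Lemma~\ref{stair}. We claim that every infinite sequence in $\RP$ has terms $\la^r\preceq\la^s$ with $r<s$. If the parts are unbounded, this is Lemma~\ref{stair} again. Otherwise apply Dickson's lemma to the multiplicities of the parts, and use Lemma~\ref{rows}(2).

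So $\RP$ is well-quasi-ordered. Consequently its lower sets satisfy the descending chain condition, and each is the union of its finitely many maximal directed lower subsets. In an inductive system these subsets are infinite, as there are no maximal elements.
\end{proof}

\subsection{Flat sets}
\begin{defn}
A directed lower set is \emph{flat of width} $N>0$ if its members have all parts at most $N$, and the number of parts equal to $N$ is unbounded. The set $\{\varnothing\}$ is flat of width $0$. We write $\Fl(\RP)$ and $\Fl(\PP)$ for the collections of flat sets.
\end{defn}

In $\RP$ the width is a multiple of $p$. An infinite directed lower set with bounded parts has a cofinal chain along which the multiplicity of each part is either constant or strictly increasing. We call such a chain \emph{regular}.

Let $\Psi$ be flat of width $N>0$. Call $\la\in\Psi$ \emph{stable} if $\la_1=N$ and $(N^r,\la)\in\Psi$ for all $r$. By Lemma~\ref{rows}(1),(2), almost all members of a regular chain are stable, so the stable elements are cofinal. By Lemma~\ref{rows}(3), a flat subset of $\PP$ is therefore closed under $\nu\mapsto(N,\nu)$.

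For $\Psi\in\Fl(\RP)$ of width $N>0$ and $\mu\in\RP$ of length $h$, let $\Psi[\mu]$ be the lower set generated by the partitions
\[
\mu*\beta=(N+\mu_1,\ldots,N+\mu_h,\beta),\qquad\beta\in\Psi,\quad\beta_1=N.
\]

\begin{prop}\label{tail}
Every indecomposable system other than $\RP$ equals $\Psi[\mu]$ for a unique such pair $(\Psi,\mu)$, and every $\Psi[\mu]$ is an indecomposable system. The maximum of $\la_1+\cdots+\la_r$ on $\Psi[\mu]$ is $rN+\mu_1+\cdots+\mu_r$.
\end{prop}

\begin{proof}
By Lemma~\ref{rows}(3), $\mu*\beta\preceq\mu*\beta'$ if and only if $\beta\preceq\beta'$. So $\Psi[\mu]$ is infinite and directed. Lemma~\ref{rows}(1) gives the maxima, and these determine $N$ and $\mu$. For $\beta_1=N$ we have $\mu*\beta\in\Psi[\mu]$ if and only if $\beta\in\Psi$. Such $\beta$ are cofinal in $\Psi$, so $\Psi$ is determined as well.

Conversely, take a regular chain in a given indecomposable system other than $\RP$. Let $N$ be the largest part whose multiplicity increases. After its first term, the chain has the form $\mu*\beta^k$ with $\mu$ fixed. The $\beta^k$ form a chain and generate a flat set $\Psi$, and the given system is $\Psi[\mu]$.
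\end{proof}

\section{Construction of flat systems}\label{construct}

In this section we embed a product of $\ell$ subposets of $\PP$ into $\RP$. Fix $\ba=(a_j)\in\Z_{\geq0}^{\J}$ and put
\[
K=\sum_ja_j,\qquad\PP_{\ba}=\{\bnu\in\PP^{\J}:\nu^j_1\leq a_j\text{ for all }j\},
\]
with the product order on $\PP_{\ba}$.

\subsection{An evaluation map}
Give each of the indices $c=1,\ldots,K$ a colour $j(c)\in\J$, using the colour $j$ exactly $a_j$ times. Put $s(c)=\ell-j(c)$ and $m=\sum_cs(c)$. Let $\Bbbk=\C(t_1,\ldots,t_K)$ and $z_c=t_c^p$, and define
\[
V_c=\Bbbk[x]/(x^p-z_c),\qquad U=\bigotimes_{c=1}^K{\bigwedge}^{s(c)}V_c.
\]
Give $x^b$ the degree of a row of length $b$. Put $f_ix^b=x^{b+1}$ if $b\equiv i$ or $-i-1$, and $f_ix^b=0$ otherwise. Let $f_i$ act on $U$ by the Leibniz rule. If a vector of degree $\eta$ is given the weight $-\eta$, then $f_i$ and $h_i$ extend to an action of $\mathfrak{sl}_2$ on each factor. So the set of weights of $U$ is stable under the Weyl group.

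The space $U$ has a largest degree $\xi$, with coordinates $\xi_b=a_0+\cdots+a_{b-1}$. Its component of that degree is spanned by
\[
u=\bigotimes_cu_c,\qquad u_c=x^{j(c)+1}\wedge\cdots\wedge x^{\ell}.
\]
Write $\omega$ for the weight of $u$. No weight of $U$ is longer than $\omega$. The core $\kappa$ of degree $\xi$ has the $m$ parts $b+rp$, where $1\leq b\leq\ell$ and $0\leq r<\xi_b$. Let $\mathsf e_r(z^j)$ denote the elementary symmetric polynomial in the variables $z_c$ of colour $j$.

\begin{lem}\label{eval}
\begin{enumerate}
\item There is a degree preserving $\C$-linear map $\pi:\Gamma\to U$ which commutes with every $f_i$ and satisfies $\pi(P_\kappa)\neq0$.
\item The vector $f_{\bg_j^r}u$ is a nonzero complex multiple of $\mathsf e_r(z^j)u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Split the variables $x_1,\ldots,x_m$ into groups of sizes $s(c)$, and let those in group $c$ range over the $p$th roots of $z_c$. Then $U$ is the space of functions on this finite set which alternate within each group. As $p$ is odd, no $x_a+x_b$ vanishes there. So we may define
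\[
\pi(F)=F(x_1,\ldots,x_m)\,\Delta(x_1,\ldots,x_m),\qquad\Delta=\prod_{a<b}\frac{x_a-x_b}{x_a+x_b}.
\]
If $l(\sigma)>m$ then $\pi(P_\sigma)=0$. If $l(\sigma)=r\leq m$, the symmetrization formula for $P_\sigma$ \cite[III.2]{Mac} gives
\[
\pi(P_\sigma)=\frac1{(m-r)!}\sum_{w\in S_m}\operatorname{sgn}(w)\,w\big(x_1^{\sigma_1}\cdots x_r^{\sigma_r}\,\Delta(x_{r+1},\ldots,x_m)\big).
\]
By Schur's identity, $\Delta$ is the Pfaffian of the matrix with entries $(x_a-x_b)/(x_a+x_b)$, bordered by ones if its size is odd. Each entry is a homogeneous polynomial of ordinary degree $p$ in $x_a,x_b$, divided by the scalar $x_a^p+x_b^p$. It therefore has degree $0$ in our grading, and $\pi$ preserves degrees.

On both $\Gamma$ and $U$, the operator $\sum_if_i$ is multiplication by the sum of the variables. The $\deg\alpha_i$ are distinct, so $\pi$ commutes with each $f_i$. Finally, $\pi(P_\kappa)=\det(x_a^{\kappa_b})$. Up to a nonzero constant, this is $u$ times the product over $b$ of the Vandermonde determinants of $\{z_c:j(c)<b\}$.

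(2) The vector has degree $\xi$. So when the letters are distributed among the tensor factors, each factor must receive a multiple of $\delta$. The letters $\ell$ come first and $f_\ell^2=0$ on each factor. Hence exactly $r$ factors receive $\delta$, and the others receive nothing. In such a factor a letter $0$ can act only after each of $j,\ldots,1$ has acted. Exactly $r$ copies of each of these letters precede the zeros. So each of the $r$ factors receives the word $\bg_j^1$.

If $j(c)=j$, this word moves the exponent $\ell$ to $p+j+1$ and raises each of the other exponents by one. It thus multiplies $u_c$ by $\pm2^{\ell-j-1}z_c$. If $j(c)\neq j$, then $u_c$ is invariant under the $j$th copy of $\mathfrak{sl}_2$, so it is not in the image of $f_j$. As $\bg_j^1$ ends in $j$, it kills $u_c$.
\end{proof}

\subsection{Extremal modules}
Let $\mathcal E$ be the span of the functions $\bi\mapsto\phi(f_{\bi}\pi(1))$ on words of a fixed content of degree $\xi$, where $\phi:U\to\C$ is $\C$-linear. By (H3), $\mathcal E$ lies in the span of the $\ch D(\la)$. Every prefix of a word in the support of a member of $\mathcal E$ has a degree which occurs in $U$. In particular these words are positive.

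\begin{prop}\label{embed}
\begin{enumerate}
\item If $D(\la)$ is positive of degree $\xi$, then $D(\la)_{\cont\kappa}\cong D(\kappa)\circledast M(\bnu)$ for some $\bnu$, and $\bnu$ determines $\la$. We write $\la=\la_{\ba}(\bnu)$.
\item Every $\bnu\in\PP_{\ba}$ arises in this way, and $\ch D(\la_{\ba}(\bnu))\in\mathcal E$.
\item For $\bnu,\beeta\in\PP_{\ba}$, we have $\la_{\ba}(\bnu)\preceq\la_{\ba}(\beeta)$ if and only if $\bnu\preceq\beeta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) All prefixes of weights of $D(\la)$ have degree $\leq\xi$. By (H4), the shortest ones of degree $\xi$ have content $\cont\kappa$. So $\cont\kappa$ maximizes a suitable $\chi$, and Lemma~\ref{vertex}(1) applies. The second tensor factor is positive of degree $0$.

(2) Fix a weight $\mathbf k$ of $D(\kappa)$. For $\brho\in\PP^{\J}$, let $\bg^{\brho}$ be the concatenation, in some fixed order, of the words $\bg_j^r$ for the parts $r$ of the $\rho^j$. Let $c(\brho)$ be the corresponding product of the constants $c(j,r)$. Let $m_{\brho}$ be the product of the monomial symmetric functions $m_{\rho^j}$ in separate alphabets. Put
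\[
\GG(F)=\sum_{\brho}c(\brho)^{-1}F(\mathbf k\,\bg^{\brho})\,m_{\brho}.
\]
By (1) and Theorem~\ref{imag}, $\GG$ sends the positive irreducible characters of degree $\xi$ to nonzero multiples of distinct members of the basis $\prod_j\ch E(\nu^j)$. By Lemma~\ref{vertex}(2), $\mathcal E$ lies in the span of these characters.

Suppose $F\in\mathcal E$ comes from $\phi$. By Lemma~\ref{eval}, $F(\mathbf k\,\bg^{\brho})$ is a nonzero multiple, independent of $\phi$, of the value of $\phi$ on $\prod_j\mathsf e_{\rho^j}(z^j)\,\pi(P_\kappa)$. These vectors vanish for $\brho\notin\PP_{\ba}$, and the others are linearly independent over $\C$. So $\GG(\mathcal E)$ is the span of the $m_{\brho}$ with $\brho\in\PP_{\ba}$. By unitriangularity, this is the span of the $\prod_j\ch E(\nu^j)$ with $\bnu\in\PP_{\ba}$. Both claims follow.

(3) The composition factors of $M(\beeta)_{d\delta}$ are products of two imaginary modules. By Theorem~\ref{imag}, their multiplicities are those in the coproduct of $\prod_j\ch E(\eta^j)$. So $M(\bnu)$ is a factor of a restriction of $M(\beeta)$ if and only if $\bnu\preceq\beeta$.

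On the other hand, every $D(\mu)$ of degree $\xi$ with $\mu\preceq\la_{\ba}(\beeta)$ is positive. The exact functor $L\mapsto L_{\cont\kappa}$ therefore matches these modules with the imaginary factors of the restrictions of $M(\beeta)$, as in (1).
\end{proof}

\subsection{Translation}
Choose a regular translation in the Weyl group, with a reduced word $s_{i_1}\cdots s_{i_R}$, and repeat the word periodically. The infinite word is reduced. We take the translation in the chamber for which the roots $\beta_k$ of Lemma~\ref{kill} are exactly the positive roots of degree $<0$. The sequence $\deg\beta_k$ has period $R$. Put
\[
\omega_k=s_{i_k}\cdots s_{i_1}\omega,\qquad n_k=\langle h_{i_k},\omega_{k-1}\rangle=\langle\beta_k^\vee,\omega\rangle\geq0,\qquad\bt=i_1^{n_1}\cdots i_R^{n_R}.
\]
The inequality holds for the weight of each $u_c$ separately. So each power $f_{i_k}^{n_k}$ in $f_{\bt}$ carries the extremal vector of every tensor factor to the other end of its string. Hence
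\begin{equation}\label{transl}
f_{\bt}u\in\C^\times\prod_j\mathsf e_{a_j}(z^j)^{d_j}\,u
\end{equation}
for some integers $d_j$. We have $d_j\geq1$, since the first letter $i_1=\ell$ moves every $u_c$. Let $\bnu^+$ be obtained from $\bnu\in\PP_{\ba}$ by adding $d_j$ rows of length $a_j$ to each $\nu^j$.

\begin{lem}\label{plus}
For $\bnu\in\PP_{\ba}$ we have $\la_{\ba}(\bnu^+)=\tilde f_{i_R}^{n_R}\cdots\tilde f_{i_1}^{n_1}\la_{\ba}(\bnu)$.
\end{lem}

\begin{proof}
Let $F=\ch D(\la_{\ba}(\bnu^+))$ and $F'(\bi)=F(\bi\,\bt)$. Both lie in $\mathcal E$. First row removal gives $\dim E(a^d,\nu)_{(a^d,\rho)}=\dim E(\nu)_\rho$. So by \eqref{transl} and Lemma~\ref{eval}(2), $\GG(F')$ is a nonzero multiple of $\prod_j\ch E(\nu^j)$. Hence $F'=e_{i_1}^{n_1}\cdots e_{i_R}^{n_R}F$ is a nonzero multiple of $\ch D(\la_{\ba}(\bnu))$.

Each exponent here is maximal, because $\omega_{k-1}+\alpha_{i_k}$ is longer than $\omega$ and so is not a weight of $U$. Now apply (H2) repeatedly.
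\end{proof}

\begin{lem}\label{width}
Let $K>0$ and $\bnu\in\PP_{\ba}$. All parts of $\la_{\ba}(\bnu)$ are at most $Kp$, and $\la_{\ba}(\bnu^+)$ has more parts equal to $Kp$ than $\la_{\ba}(\bnu)$ has.
\end{lem}

\begin{proof}
The degree $(K+1)\epsilon_1$ of $\kappa_K$ does not occur in $U$. So the first claim follows from Proposition~\ref{embed}(2) and Lemma~\ref{stair}.

Some $\beta_k$ with $k\leq R$ has degree $-\epsilon_\ell$. For this $k$ we have $i_k=0$ and $n_k=2K$. At the $k$th step of the path in Lemma~\ref{plus}, the first coordinate of the degree passes from $-K$ to $K$. All parts along the path are at most $Kp$. So $Kp-1$ is a part before this step and is not a part after it. That row has grown to length $Kp$.
\end{proof}

\section{Classification of flat systems}\label{classify}

We now show that the modules just constructed generate all flat systems. Fix a positive multiple $N$ of $p$. For $\la\in\RP$ with $\la_1=N$, the \emph{inner signature} is obtained by also omitting the plus sign of the first row.

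Let $\mathcal B$ be the set of these $\la$ modulo the addition of rows of length $N$. The inner signature defines a crystal structure on $\mathcal B$. Its operators agree with the usual ones on representatives whenever they are defined, and the functions $\varepsilon_i$ are unchanged. It satisfies $\varphi_i-\varepsilon_i=\langle h_i,\wt\rangle$, where $\wt=-\deg$ takes finitely many values.

\begin{lem}\label{reverse}
If $b$ and $b'$ lie in the same connected component of $\mathcal B$, then every representative of $b'$ is below some representative of $b$.
\end{lem}

\begin{proof}
By Lemma~\ref{rows}(2), we may use representatives with many rows of length $N$. We have $\tilde e_i\la\preceq\la$. It therefore suffices to show that $\mu\preceq(N,\la)$ when $\mu=\tilde f_i\la$ and $\mu_1=\la_1=N$.

Take $a>l(\mu)$ and put $\la^*=(N-\la_a,\ldots,N-\la_1)$, and similarly for $\mu$. Both partitions lie in $\RP$. The inner signature of $\la^*$ is that of $\la$ read backwards, with the signs exchanged. So $\mu^*=\tilde e_i\la^*$. By Lemma~\ref{queer}, $L_a(\mu^*)$ is a factor of $L_{a+1}(\la^*,0)|_{Q(a)}$.

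The Frobenius morphism $Q(n)\to GL_n$ \cite{BK3}, followed by the determinant, is a character of weight $(p,\ldots,p)$. Dualize and multiply by the $(N/p)$th power of this character. We find that $L_a(\mu)$ is a factor of $L_{a+1}(N,\la)|_{Q(a)}$, and Lemma~\ref{queer} finishes the proof.
\end{proof}

\begin{prop}\label{cofinal}
Let $\Psi\in\Fl(\RP)$ have width $N$. For some $\ba$, the following elements are cofinal in $\Psi$: the $\la_{\ba}(\bnu)$ with $\bnu\in\PP_{\ba}$ such that $\la_{\ba}(\bnu),\la_{\ba}(\bnu^+),\la_{\ba}(\bnu^{++}),\ldots$ all lie in $\Psi$.
\end{prop}

\begin{proof}
Let $\la\in\Psi$ be stable and let $\mathcal C$ be its component in $\mathcal B$. By Lemma~\ref{reverse}, all representatives of members of $\mathcal C$ lie in $\Psi$.

Choose $b\in\mathcal C$ whose weight $\omega$ has maximal length. By strict convexity, $b$ lies at an end of each of its strings. The other end of its $i$-string has weight $s_i\omega$, again of maximal length. So we may assume that $\langle h_j,\omega\rangle\leq0$ for all $j\in\J$. Then $\omega$ is the weight attached in Section~\ref{construct} to some $\ba$, and
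\[
\varepsilon_0(b)=2a_0,\qquad\varepsilon_j(b)=a_j\quad(0<j<\ell).
\]
By Lemma~\ref{reverse}, $b$ has a representative $\mu^0\succeq\la$. Put $\mu^k=\tilde f_{i_k}^{n_k}\mu^{k-1}$. By induction, $\mu^k$ represents a member of $\mathcal C$ of weight $\omega_k$, and $\varepsilon_{i_k}(\mu^{k-1})=0$.

By (H2), Lemma~\ref{kill} applies to $v_k=\ch D(\mu^k)$. So $v_0$ is killed by all root spaces of $\mathfrak n$ of degree $<0$. By the Poincar\'e-Birkhoff-Witt theorem, a monomial in the $e_i$ which does not kill $v_0$ has degree $\geq0$. In other words, $D(\mu^0)$ is positive.

By Proposition~\ref{embed}(1), $\mu^0=\la_{\ba}(\bnu)$ for some $\bnu$. If $r=\nu_1^j>0$, then $D(\mu^0)$ has a weight ending in $\bg_j^r$ by Theorem~\ref{imag}. This word ends in $j^r$, or in $0^{2r}$ if $j=0$. Comparing with $\varepsilon_j(b)$ gives $\bnu\in\PP_{\ba}$. By Lemma~\ref{plus}, the partitions $\la_{\ba}(\bnu^+),\la_{\ba}(\bnu^{++}),\ldots$ are $\mu^R,\mu^{2R},\ldots$, which lie in $\Psi$.

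Only finitely many $\ba$ can occur as $\la$ varies. Since $\Psi$ is directed and its stable elements are cofinal, one of them serves for all $\la$.
\end{proof}

\begin{thm}\label{flat}
For $\Phi=(\Phi_j)\in\Fl(\PP)^{\J}$ with widths $\ba=(a_j)$, let $\Psi(\Phi)$ be the lower set generated by $\la_{\ba}(\prod_j\Phi_j)$. Then $\Phi\mapsto\Psi(\Phi)$ is a bijection
\[
\Fl(\PP)^{\J}\longrightarrow\Fl(\RP),
\]
and $\Psi(\Phi)$ has width $p\sum_ja_j$.
\end{thm}

\begin{proof}
The case of width $0$ is trivial. The set $\prod_j\Phi_j$ is directed and closed under $\bnu\mapsto\bnu^+$. So $\Psi(\Phi)$ is flat of the stated width, by Proposition~\ref{embed}(3) and Lemma~\ref{width}.

Its generators are positive of degree $\xi$. Hence $\xi$ is the largest degree occurring in $\Psi(\Phi)$, and this determines $\ba$. By Proposition~\ref{embed}(3), $\prod_j\Phi_j$ is the set of $\bnu\in\PP_{\ba}$ with $\la_{\ba}(\bnu)\in\Psi(\Phi)$. So the map is injective.

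Given a flat $\Psi$, take $\ba$ as in Proposition~\ref{cofinal}. The set of $\bnu\in\PP_{\ba}$ with $\la_{\ba}(\bnu)\in\Psi$ is a directed lower set. It is therefore the product of its projections $\Phi_j$. It contains a sequence $\bnu,\bnu^+,\bnu^{++},\ldots$, so $\Phi_j$ is flat of width $a_j$. By cofinality, $\Psi=\Psi(\Phi)$.
\end{proof}

\section{Flat sets for general linear groups}\label{linear}

It remains to determine $\Fl(\PP)$. Let $\mathcal R\subset\PP$ be the subposet of $p$-restricted partitions. For $\la\in\mathcal R$ of size $n$, the $(1^n)$-weight space of $E_n(\la)$ is an irreducible $\F S_n$-module. The proof of Lemma~\ref{queer} shows that the order on $\mathcal R$ is the restriction order of these modules.

\begin{prop}\label{typeA}
There is a bijection $\Fl(\PP)^{p-1}\to\Fl(\mathcal R)$, defined as in Theorem~\ref{flat}, which sends a tuple of widths $(a_1,\ldots,a_{p-1})$ to a set of width $\sum_jja_j$.
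\end{prop}

\begin{proof}
We repeat Sections~\ref{construct} and~\ref{classify}, giving each ingredient that depends on the type.

\emph{Data.} Use the degenerate affine Hecke algebra and the type $A^{(1)}_{p-1}$, with $\I=\Z/p\Z$ and $\J=\{1,\ldots,p-1\}$. The vertex $0$ takes over the role of $\ell$. The node $(r,c)$ has residue $c-r$, the space $\Gamma$ has the basis of Schur functions $s_\sigma$, and cores are $p$-cores. Then (H1)--(H4) hold, by \cite[Part I]{K2} and \cite[\S12.13]{Kac}. Row $r$ contributes $-$ to the signature if $\la_r-r\equiv i$, and $+$ if $\la_r-r+1\equiv i$. Theorem~\ref{imag} holds, by Kleshchev and Muth \cite{KM}, with
\[
\bg_j^r=0^r\,(p-1)^r\cdots(j+1)^r\,1^r\cdots j^r.
\]

\emph{Lemma~\ref{eval}.} Put $s(c)=j(c)$, so that $m=\sum_jja_j$. Say that the exponent $b$ lies on runner $m-1-b\in\Z/p\Z$. Let $f_i$ send $x^b$ to $x^{b+1}$ if $b$ lies on runner $i$, and to $0$ otherwise. Define
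\[
\pi(s_\sigma)=\det\big(x_a^{\sigma'_b+m-b}\big)\quad\text{if }\sigma_1\leq m,\qquad\pi(s_\sigma)=0\quad\text{otherwise}.
\]
This map commutes with the $f_i$, and we grade $U$ so that $\pi(1)$ has degree $0$. The value of $h_i$ on a monomial is the number of its exponents on runner $i$ minus the number on runner $i-1$. The vector $u_c$ has exponents on the runners $0,\ldots,j(c)-1$. Again $\pi(s_\kappa)$ is $u$ times a product of Vandermonde determinants. Part (2) of the lemma follows as before, since each letter occurs once in $\delta$ and $f_i^2=0$ on each factor.

\emph{Lemma~\ref{width}, with $m$ in place of $Kp$.} The functions in $\mathcal E$ are combinations of characters of Specht modules with at most $m$ columns. The labels of their composition factors also have at most $m$ columns. This gives the first claim.

For the second, follow the $m$ exponents $\la'_b+m-b$ along the path of Lemma~\ref{plus}. Runner $p-1$ is empty at the start. The $k$th step exchanges the numbers of exponents on runners $i_k-1$ and $i_k$. The extreme coordinates of a regular translation are nonzero, so the empty runner travels all the way round $\Z/p\Z$. Thus every runner is empty at some time, and every exponent moves. In particular, column $m$ grows.

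\emph{Section~\ref{classify}.} The width $N$ is now arbitrary. In defining $\mathcal B$ we add rows of length $N$ in multiples of $p$, and we put $\wt=\Lambda_0-\Lambda_N-\cont$ modulo $\delta$. In Lemma~\ref{reverse} we use $\det^N$; complementation changes the residue $i$, which does not affect the argument. In Proposition~\ref{cofinal} we have $\varepsilon_j(b)=a_j$ for all $j\in\J$. The class of $\omega$ modulo the root lattice gives $m\equiv N\pmod p$, so $b$ has degree $\xi$. In Theorem~\ref{flat}, $\ba$ is determined by $\xi$ together with the width. All remaining steps are unchanged.
\end{proof}

\begin{lem}\label{steinberg}
Let $(\Psi^0,\Psi^1)\in\Fl(\mathcal R)\times\Fl(\PP)$ have widths $N$ and $b$. The partitions $\alpha+p\beta$ with $\alpha\in\Psi^0$ and $\beta\in\Psi^1$ generate a flat subset of $\PP$ of width $N+pb$. This defines a bijection $\Fl(\mathcal R)\times\Fl(\PP)\to\Fl(\PP)$.
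\end{lem}

\begin{proof}
By Steinberg's tensor product theorem, $(\alpha,\beta)\mapsto\alpha+p\beta$ preserves the order. So the map is well defined.

Given a flat subset of $\PP$ of positive width, write a cofinal chain as $\alpha^k+p\beta^k$. Pass to a subsequence in which $\alpha_1^k$ and $\beta_1^k$ are constant and all multiplicities of parts of $\alpha^k$ and $\beta^k$ increase weakly. Two rows of $\alpha^k+p\beta^k$ are equal only if the same rows are equal in both summands. So the $\alpha^k$ and the $\beta^k$ generate flat sets. This proves surjectivity.

Now suppose that $\alpha+p\beta\preceq\tilde\alpha+p\tilde\beta$. By Steinberg's theorem there are $\gamma$ and $\eta$ such that $\alpha+p\gamma\preceq\tilde\alpha$, $\eta\preceq\tilde\beta$, and $E(\beta)$ is a factor of $E(\gamma)\otimes E(\eta)$. Hence $\alpha_1\leq\tilde\alpha_1$. If equality holds then $\gamma=\varnothing$, so $\alpha\preceq\tilde\alpha$ and $\beta\preceq\tilde\beta$.

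It follows that two pairs with the same image have the same $N$. The $\alpha$ with $\alpha_1=N$ are cofinal, so the equality case shows that the two pairs coincide.
\end{proof}

\begin{thm}\label{GL}
The set $\Fl(\PP)$ is in bijection with the set of finite multisets of sequences $(k_1,k_2,\ldots)$ with $1\leq k_r\leq p$ and almost all $k_r=1$. The width is the sum, over the multiset, of the products $k_1k_2\cdots$.
\end{thm}

\begin{proof}
Proposition~\ref{typeA} and Lemma~\ref{steinberg} give a bijection $\Fl(\PP)^p\to\Fl(\PP)$ which sends widths $(a_1,\ldots,a_p)$ to $\sum_kka_k$. Let $\iota(\Phi)$ be the image of $(\Phi,\{\varnothing\},\ldots,\{\varnothing\})$. The map $\iota$ is injective and preserves the width. We claim that, in width $a$, the only element lying in the image of every power of $\iota$ is $\PP_a=\{\nu:\nu_1\leq a\}$.

Take $\ba=(a,0,\ldots,0)$ in the proof of Proposition~\ref{typeA}. The partitions of degree $\xi$ with at most $a$ columns are the $\sigma(\nu)=(\kappa'+p\nu')'$ with $\nu\in\PP_a$, and $\pi(s_{\sigma(\nu)})=s_{\nu'}(z)\pi(s_\kappa)$. So $\GG$ takes the Specht character of $\sigma(\nu)$ to a function with leading monomial $m_\nu$. By unitriangularity of the decomposition matrix, the same holds for the irreducible character labelled by $\sigma(\nu)$. Hence $\la_{\ba}(\nu)=\sigma(\nu)$.

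If a part smaller than $a$ occurs $c$ times in $\nu$, then it occurs $pc+p-1$ times in $\sigma(\nu)$. So a set in the image of $\iota^r$ contains a partition in which each of $1,\ldots,a$ occurs at least $p^r-1$ times. By Lemma~\ref{rows}(2), a set in the image of every $\iota^r$ is $\PP_a$. Likewise $\iota(\PP_a)=\PP_a$. This proves the claim.

Every other flat set of width $a$ is uniquely $\iota^r(\Phi)$ with $\Phi$ outside the image of $\iota$. Such a $\Phi$ corresponds to a $p$-tuple whose members all have width less than $a$.

The multisets have the same recursive structure: sort the sequences by their first term and then delete that term. The role of $\PP_a$ is played by $a$ copies of $(1,1,\ldots)$. By induction on the width, there is a unique bijection compatible with the two recursions.
\end{proof}

\section{Primitive ideals}\label{ideals}

Let $A_n$ be either $\Y_n$ or $\F S_n^-$, and put $A=\bigcup_nA_n$. The isomorphisms $\Y_n\cong\F S_n^-\otimes\mathcal C_n$ identify the irreducible supermodules of the two towers, together with their restriction orders. We write $D(\la)$ in both cases. Conjugation by a distant odd generator induces the parity automorphism of $A_n$, so every ideal of $A$ is graded.

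For an inductive system $\Psi$, let $I(\Psi)$ be the ideal whose intersection with $A_n$ consists of the elements killing all $D(\la)$ with $\la\in\Psi$ and $|\la|\geq n$. The next statement is Zalesskii's correspondence in the form we need.

\begin{prop}\label{prim}
The map $\Psi\mapsto I(\Psi)$ is an inclusion reversing bijection from the inductive systems to the proper semiprimitive ideals of $A$. Indecomposable systems correspond to primitive ideals, and $I(\RP)=0$.
\end{prop}

\begin{proof}
Let $e_\la$ be a primitive even idempotent belonging to $D(\la)$. For a proper ideal $I$, the set $\Psi(I)=\{\la:e_\la\notin I\}$ is an inductive system, and $\Psi(I(\Psi))=\Psi$. Also $I\subseteq I(\Psi(I))$.

Let $I$ annihilate an irreducible module $M$ exactly, and let $x\notin I$. There are $y\in A$ and $0\neq v\in M$ with $yxv=v$. For large $n$, the element $x$ therefore lies outside the radical of $A_n/(I\cap A_n)$. So it acts nontrivially on some $D(\nu)$ with $\nu\in\Psi(I)$. This gives $I=I(\Psi(I))$. For $\la,\mu\in\Psi(I)$ we can take $x\in e_\la Ae_\mu$, and then $\nu\succeq\la,\mu$. So $\Psi(I)$ is directed.

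Conversely, let $\Psi$ be indecomposable, with a cofinal chain $\la^k$. Choose the idempotents $e_k=e_{\la^k}$ so that $e_{k+1}\in e_kAe_k$. They are nonzero in $A/I(\Psi)$, so the elements $1-e_k$ generate a proper left ideal of this algebra. A maximal left ideal containing it gives an irreducible module on which no $e_k$ vanishes. Its annihilator $I$ has $\Psi(I)=\Psi$, so $I(\Psi)=I$ is primitive. Unions of systems correspond to intersections of ideals, and the first two assertions follow.

Finally, the modules $D(\kappa)$ for cores $\kappa$ are projective. Their characters are the extremal vectors of $V(\Lambda_0)$, which generate it under $\mathfrak n$. The characters of the indecomposable projective modules are linearly independent. So each indecomposable projective $A_n$-module is a summand of the restriction of some $D(\kappa)$. Hence $I(\RP)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
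Part (1) is Proposition~\ref{wqo}. By Theorems~\ref{flat} and~\ref{GL}, a flat subset of $\RP$ corresponds to a family, indexed by $j\in\J$, of finite multisets of sequences $(k_1,k_2,\ldots)$. Prefix $k_0=\ell-j$ to the sequences in the $j$th multiset. This gives a finite multiset $X$ of elements of $\mathcal A$, and the flat set has width $Kp$. Proposition~\ref{tail} now gives (2). Part (3) follows from (1), (2) and Proposition~\ref{prim}.
\end{proof}

\begin{example}
There are exactly $\ell$ flat systems of width $p$, one for each sequence $(k_0,1,1,\ldots)$. In width $2p$ there are $\binom{\ell+1}2$ systems for which $X$ consists of two such sequences. There are also $\ell$ infinite series, in which $X$ is a single sequence with $k_r=2$ for one $r\geq1$ and all other $k_r$, $r\geq1$, equal to $1$.
\end{example}

\end{document}
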